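\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dGH}{d_{GH}}

\title{Lipschitz-Stable Reeb Graphs and Reeb Spaces\\ of Point Clouds and Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Reeb graph of a scalar function and the Reeb space of a multiparameter function record the connected components of level sets. On a finite sample they are replaced by constructions such as Mapper, which need a scale and can jump under small changes of the data. In this paper, we show that both drawbacks can be avoided. We extend the Reeb space from spaces of $\lambda$-bounded turning, such as geodesic spaces and compact connected submanifolds, to all bounded metric spaces. The output is a single Reeb space, and it is $O(\lambda)$-Lipschitz from the Gromov--Hausdorff distance to the interleaving distance, with no additive error and no dependence on dimension. For a scalar function on a point cloud it is a finite graph, computable in polynomial time. We then deduce that Reeb spaces are a Lipschitz retract of the precosheaves at finite distance from them. Finally, we obtain a Reeb space of a probability measure that is Lipschitz in the Wasserstein distance, with a constant of optimal order. It recovers the true Reeb space from samples with adversarial outliers at the minimax rate, up to a logarithm.
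\end{abstract}

\section{Introduction}
\label{sec:intro}

The Reeb graph~\cite{Reeb} of a function $f:X\to\R$ is obtained by contracting each component of each level set to a point. The same quotient for $f:X\to\R^q$ is the Reeb space~\cite{EHP}. When $X$ is fixed, these descriptors are stable: changing $f$ by $\varepsilon$ changes them by at most $\varepsilon$ in the interleaving distance~\cite{dSMP,WMSW}.

In data analysis, however, $X$ is seen only through a noisy sample, and the Reeb graph of a finite set is just that set. There are two standard remedies. The first connects sample points at a chosen scale, as Mapper does~\cite{SMC}. It returns one graph, but that graph jumps when a connection appears. The second keeps all scales, as the multiscale Mapper does~\cite{DMW}. It is stable, but it returns a family of graphs. Wang, Ma, Sridharamurthy, and Wang~\cite{WMSW} sought a single Reeb graph that is robust and responds to the distribution of the data. They smooth a given domain by an amount that depends on a measure, and prove stability with respect to that measure. The connectivity still comes from the domain. On a point cloud their construction returns disjoint intervals, and it does not remove outliers.

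In this paper, we construct a single Reeb space that is a Lipschitz function of the data and equals the classical Reeb space on noise-free input. We use local smoothing with a \emph{signed} radius, read off from the gaps in the data. Points and connections of negative radius are discarded. The radius is chosen so that each of them is already redundant when it disappears, and therefore the output never jumps. The paper makes the following contributions.
\begin{itemize}
\item We define a Reeb space $\cR_\lambda(\cX)$ for a weighted metric space $\cX$ with a function (Definition~\ref{def:main}). Its only parameter is a dimensionless bound $\lambda$ on the turning of the unknown domain, and $\lambda=1$ covers all geodesic spaces. Our main result (Theorem~\ref{thm:main}) has three parts:
\begin{itemize}
\item for a scalar function on $n$ points, $\cR_\lambda(\cX)$ is a finite graph computable in $O(n^4)$ time;
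\item $d_I(\cR_\lambda(\cX),\cR_\lambda(\cY))\le C\lambda\,\dGH(\cX,\cY)$ for an absolute constant $C$, with no sampling assumption;
\item on spaces of $\lambda$-bounded turning, $\cR_\lambda$ is the classical Reeb space.
\end{itemize}
\item We prove that there is a Lipschitz retraction onto Reeb spaces from the precosheaves at finite distance from them (Theorem~\ref{thm:retract}). A stable multiscale estimator of this form can thus be replaced by a single Reeb space, at the cost of a constant factor in stability and accuracy. This extends our results to every continuous function on a Peano continuum (Corollary~\ref{cor:modulus}).
\item We define the Reeb space of a measure and prove that it is Wasserstein-Lipschitz (Theorem~\ref{thm:wass}). It recovers the Reeb space of an unknown domain despite outliers in both positions and function values (Theorem~\ref{thm:recover} and Corollary~\ref{cor:rate}).
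\item We show that the Lipschitz constants have optimal order, and that the rate is optimal up to a logarithm (Proposition~\ref{prop:lower}).
\end{itemize}

\section{Related Work}
\label{sec:related}

\paragraph{Reeb graphs from samples.}
Dey and Wang~\cite{DW} approximate the Reeb graph of a manifold using a Rips complex. The convergence of Mapper is studied in~\cite{MW,CMO,BBMW}, and in a Gromov--Wasserstein sense in~\cite{OCMgw}. Interleaving bounds were recently proved by Bjerkevik, Blaser, and Salbu~\cite{BBS} for thickened samples, and by Pegoraro, Conforti, and Carri\`ere~\cite{PCC} for proximity graphs. These results bound the error of an estimator at a suitable scale. For two nearby samples they give a bound of the order of that scale, however close the samples are.

\paragraph{Stability.}
Smoothing and the interleaving distance for Reeb graphs are due to de Silva, Munch, and Patel~\cite{dSMP}; see~\cite{MW,WMSW} for Reeb spaces. Local smoothing was introduced in~\cite{WMSW} and is our starting point. Curry et al.~\cite{CMNOR} prove Gromov--Hausdorff stability of Reeb spaces among connected domains satisfying a quantitative connectivity condition. They treat finite samples by approximation, with an additive error. For Mapper, stability has been obtained by keeping all scales~\cite{DMW} and by adapting the metric to the cover~\cite{CO}, and differentiability by randomizing the output~\cite{OCMdiff}. We know of no earlier construction of one Reeb graph that is Lipschitz on all finite inputs and converges to the true Reeb graph.

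\paragraph{Robust geometric inference.}
The distance to a measure was introduced by Chazal, Cohen-Steiner, and M\'erigot~\cite{CCM}. Buchet et al.~\cite{BCOS} use it to weight Rips complexes, and we use it as a weight in the same spirit. Deleting a point once a better point covers it is an idea found in sparse filtrations~\cite{Sheehy} and in decluttering~\cite{BDWW}. We also borrow the passage from correspondences to interleavings~\cite{CdSO} and the display space of a cosheaf~\cite{Funk,Woolf}. The new ingredients are the choice of radius and the exact redundancy statement of Lemma~\ref{lem:key}.

\section{Background on Reeb Graphs and Reeb Spaces}
\label{sec:reeb}

Fix $q\ge1$ and any norm on $\R^q$. We write $B(v,s)$ for the open ball with center $v$ and radius $s>0$, and $\bar B$ for closed balls.

\begin{definition}[Reeb space]
Let $X$ be locally connected and $f:X\to\R^q$ continuous. The \emph{Reeb space} $R(X,f)$ is the quotient of $X$ whose points are the connected components of the level sets of $f$, together with the function induced by $f$. For $q=1$ it is the \emph{Reeb graph}.
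\end{definition}

\begin{definition}[Precosheaf and Reeb cosheaf]
A \emph{precosheaf} $F$ assigns a set $F(v,s)$ to every ball $B(v,s)$ and, functorially, a map to every inclusion of balls. It is a \emph{Reeb cosheaf} if it is naturally isomorphic to $(v,s)\mapsto\pi_0f^{-1}(B(v,s))$ for some $(X,f)$ as above. Here $\pi_0$ is the set of connected components.
\end{definition}

The components of $f^{-1}(B(v,s))$ are open unions of level set components, so $X$ and $R(X,f)$ have the same cosheaf. As in~\cite{dSMP,MW}, we identify a Reeb space with its cosheaf. We write $F^\varepsilon(v,s)=F(v,s+\varepsilon)$; for a Reeb space this shift is the $\varepsilon$-smoothing.

\begin{definition}[Interleaving distance~\cite{dSMP,MW}]
An \emph{$\varepsilon$-interleaving} of precosheaves $F$ and $G$ is a pair of natural maps $F\to G^\varepsilon$ and $G\to F^\varepsilon$ whose composites are the structure maps $F\to F^{2\varepsilon}$ and $G\to G^{2\varepsilon}$. The infimum of such $\varepsilon$ is $d_I(F,G)$.
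\end{definition}

On finite connected Reeb graphs, the universal distance is at most $5d_I$~\cite{BBF}, and the bottleneck distance between level set persistence diagrams is at most $2d_I$~\cite{Bjerkevik}. Our bounds for such graphs therefore carry over to these distances.

\section{Background on Metric and Measure-Theoretic Concepts}
\label{sec:metric}

\begin{definition}[Field]
A \emph{field} $\cX=(X,d,f,w)$ consists of a nonempty set $X$, a pseudometric $d$ that may take the value $\infty$, a $1$-Lipschitz function $f:X\to\R^q$, and a \emph{weight} $w:X\to[0,\infty)$.
\end{definition}

A large weight marks an unreliable point, and unweighted data have $w=0$. An arbitrary function, such as one with noisy values, becomes $1$-Lipschitz if we replace $d(x,y)$ by $\max\{d(x,y),\|f(x)-f(y)\|\}$. This replacement does not increase the following distance.

\begin{definition}[Gromov--Hausdorff distance, cf.~\cite{CMNOR}]
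An \emph{$\eta$-correspondence} between $\cX$ and $\tilde\cX$ is a relation in which every point of either set has a partner in the other, and such that
\[
|d(x,y)-\tilde d(\tilde x,\tilde y)|\le2\eta,\qquad
\|f(x)-\tilde f(\tilde x)\|\le\eta,\qquad
|w(x)-\tilde w(\tilde x)|\le\eta
\]
for all pairs of partners $(x,\tilde x)$ and $(y,\tilde y)$, with $\infty-\infty=0$. The infimum of such $\eta$ is $\dGH(\cX,\tilde\cX)$.
\end{definition}

The Reeb space is not Gromov--Hausdorff continuous on all domains, since closing a tiny gap can create a large loop. The following standard condition limits this effect. We impose it only on the domain to be recovered, and never on the data.

\begin{definition}[Bounded turning and regular fields]
Let $\lambda\ge1$. A pseudometric space has \emph{$\lambda$-bounded turning} if any two points $x,y$ at finite distance lie in a connected subset of $\bar B(x,\lambda d(x,y))$. A field is \emph{$\lambda$-regular} if its \emph{core} $X_0=w^{-1}(0)$ has $\lambda$-bounded turning and $w(x)\ge d(x,X_0)$ for every $x$.
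\end{definition}

Spaces of bounded turning are locally connected. Geodesic spaces have $1$-bounded turning. Compact connected smooth submanifolds and polyhedra in Euclidean space have $\lambda$-bounded turning for some $\lambda$, with respect to the ambient metric.

Now let $\Omega$ be a complete separable metric space and fix $1\le p<\infty$. All measures are Borel probability measures with finite $p$-th moment, and $W_p$ is the $p$-Wasserstein distance.

\begin{definition}[Distance to a measure~\cite{CCM,BCOS}]
For a mass parameter $m\in(0,1]$, put
\[
d_{\nu,m}(x)=\Big(\frac1m\int_0^m\delta_{\nu,s}(x)^p\,ds\Big)^{1/p},
\qquad \delta_{\nu,s}(x)=\inf\{t\ge0:\nu(\bar B(x,t))>s\}.
\]
\end{definition}

This function is $1$-Lipschitz, and
\begin{equation}\label{eq:dtm}
\|d_{\mu,m}-d_{\nu,m}\|_\infty\le m^{-1/p}\,W_p(\mu,\nu).
\end{equation}
See~\cite{CCM,BCOS} for $p=2$. For any $p$, the map $s\mapsto\delta_{\nu,s}(x)$ is the quantile function of the image of $\nu$ under the $1$-Lipschitz map $d(x,\cdot)$. Since $W_p$ on the line is the $L^p$ distance between quantile functions, \eqref{eq:dtm} follows.

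\section{Reeb Graphs and Reeb Spaces for Metric Spaces}
\label{sec:main}

Fix $\lambda\ge1$. Throughout, we put
\[
\Lambda=20\lambda,\qquad C=3000,\qquad \ell(x,y)=d(x,y)+w(x)+w(y).
\]
All pairs of points in this section are at finite distance. We first measure how far a field is from being regular.

\begin{definition}[Bridges and gaps]
An \emph{$\varepsilon$-bridge} from $x$ to $y$ is a sequence $z_0,\dots,z_j$ in $X$, with $j\ge0$, such that
\begin{enumerate}
\item[(B1)] $w(z_i)\le\varepsilon$ and $d(z_{i-1},z_i)\le\varepsilon$ for all $i$;
\item[(B2)] $d(x,z_0)\le w(x)+\varepsilon$ and $d(y,z_j)\le w(y)+\varepsilon$;
\item[(B3)] $d(x,z_i)\le2\lambda(\ell(x,y)+\varepsilon)$ for all $i$.
\end{enumerate}
The \emph{gap} $\gamma(x,y)$ is the infimum of the $\varepsilon$ for which such a bridge exists. The case $x=y$ is included. A field is \emph{admissible} if $\gamma$ is bounded.
\end{definition}

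The sequence $x,y$ shows that $\gamma(x,y)\le\ell(x,y)$. Hence finite fields are admissible, and so are all fields with bounded metric and weight.

\begin{definition}[Reeb space with signed smoothing]\label{def:main}
Let $\cX$ be admissible. Define the \emph{local scale} $r$ and the \emph{signed radii} $\rho$ by
\begin{align*}
r(x)&=\max\Big\{0,\ \sup_{y,z}\big(25\Lambda\,\gamma(y,z)-\ell(y,z)-d(x,y)\big)\Big\},\\
\rho(x)&=r(x)-4\Lambda w(x),\\
\rho(x,y)&=\min\{\rho(x),\ \rho(y)-\Lambda d(x,y)\}.
\end{align*}
An ordered pair $(x,y)$ is \emph{active} over $B(v,s)$ if $\|f(x)-v\|<s+\rho(x,y)$. A point $x$ is active if $(x,x)$ is. Let $G(v,s)$ be the undirected graph of active points and pairs. We set
\[
\cR_\lambda(\cX)(v,s)=\pi_0\,G(v,s).
\]
\end{definition}

Note that $\rho(x,x)=\rho(x)$, and that
\begin{equation}\label{eq:faces}
\rho(x,y)\le\rho(x),\qquad \rho(x,y)+\|f(x)-f(y)\|\le\rho(y).
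\end{equation}
So both ends of an active pair are active. The graph $G(v,s)$ grows with the ball, which makes $\cR_\lambda(\cX)$ a precosheaf. The function $r$ is $1$-Lipschitz, and its definition gives
\begin{equation}\label{eq:gap}
25\Lambda\,\gamma(x,y)\le r(x)+\ell(x,y).
\end{equation}

There is also a geometric object attached to these radii. Take a copy of $\bar B(f(x),\rho(x))$ for every $x$ with $\rho(x)\ge0$. Whenever $\rho(x,y)\ge0$, glue the copies for $x$ and $y$ along $\bar B(f(x),\rho(x,y))$, which lies in both by~\eqref{eq:faces}. Call the resulting space, with its map to $\R^q$, $M(\cX)$.

The precosheaf uses all pairs, so it will be easy to show that it is stable. The space $M(\cX)$ discards the pairs of negative radius, and might seem to jump when a radius changes sign. The following lemma shows that discarding them loses nothing. For $b\ge0$, let $G_b(v,s)\subseteq G(v,s)$ consist of the active points and pairs of radius at least $-b$. This is a subgraph by~\eqref{eq:faces}.

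\begin{lemma}[Negative radii are redundant]\label{lem:key}
For every admissible field, every ball $B(v,s)$, and every $b>0$, the inclusion $G_b(v,s)\subseteq G(v,s)$ induces a bijection on components.
\end{lemma}

\begin{proof}
We omit $(v,s)$. Since $G$ is the increasing union of the graphs $G_b$, it suffices to show that $\pi_0G_{3b/4}\to\pi_0G_b$ is bijective for every $b>0$.

\smallskip\noindent\emph{Step 1: points.}
We assign to each vertex $x$ of $G_b$ a vertex $x^*$ of $G_{3b/4}$ in the same component of $G_b$, such that
\begin{equation}\label{eq:parent}
w(x^*)\le w(x),\qquad d(x,x^*)\le\tfrac65w(x).
\end{equation}
If $\rho(x)\ge-3b/4$, let $x^*=x$. Otherwise $\rho(x)<0$, so $r(x)<4\Lambda w(x)$. By~\eqref{eq:gap},
\[
25\Lambda\,\gamma(x,x)<(4\Lambda+2)w(x)\le5\Lambda w(x).
\]
Thus there is a $(w(x)/5)$-bridge from $x$ to $x$. Let $x^*$ be its first point. Then $w(x^*)\le w(x)/5$ and~\eqref{eq:parent} holds. As $r$ is $1$-Lipschitz and nonnegative,
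\begin{align*}
\rho(x^*)-\Lambda d(x,x^*)
&\ge r(x)-\tfrac65(\Lambda+1)w(x)-\tfrac45\Lambda w(x)\\
&\ge r(x)-3\Lambda w(x)\ \ge\ \tfrac34\rho(x)\ >\ \rho(x).
\end{align*}
Therefore $\rho(x,x^*)=\rho(x)$, so $(x,x^*)$ is an edge of $G_b$. Also $\rho(x^*)\ge\frac34\rho(x)\ge-3b/4$, as required. This proves surjectivity.

\smallskip\noindent\emph{Step 2: pairs.}
We show that for every edge $(x,y)$ of $G_b$, the points $x^*$ and $y^*$ are connected in $G_{3b/4}$. Then $x\mapsto x^*$ induces a left inverse on components, which proves injectivity.

If $\rho(x,y)\ge-3b/4$, then $x^*=x$ and $y^*=y$, and the edge itself suffices. Otherwise put
\[
t=r(x)-\rho(x,y)>r(x),\qquad u=t/\Lambda.
\]
The definition of $\rho(x,y)$ gives $t\ge4\Lambda w(x)$ and $t\ge4\Lambda w(y)+(\Lambda-1)d(x,y)$. Since $\Lambda\ge20$, we obtain $w(x),w(y)\le u/4$ and $d(x,y)\le1.1u$. By~\eqref{eq:parent},
\[
w(x^*),\,w(y^*)\le u/4,\qquad d(x,x^*),\,d(y,y^*)\le0.3u,\qquad \ell(x^*,y^*)\le2.2u.
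\]
Now~\eqref{eq:gap} yields $25\Lambda\,\gamma(x^*,y^*)\le r(x)+2.5u<\frac98t$, so $\gamma(x^*,y^*)<u/20$. Choose a $(u/20)$-bridge $z_0,\dots,z_j$ from $x^*$ to $y^*$. By (B3), $d(x,z_i)\le0.3u+4.5\lambda u$. Hence
\begin{equation}\label{eq:near}
d(x,c)\le5\lambda u=t/4\qquad\text{for all }c\in\{x^*,y^*,z_0,\dots,z_j\}.
\end{equation}
In particular, $\rho(z_i)\ge r(x)-t/4-4\Lambda u/20=r(x)-0.45t$.

Let $(c,z)$ be one of the pairs $(x^*,z_0)$, $(z_{i-1},z_i)$, $(y^*,z_j)$. By (B1) and (B2), $d(c,z)\le0.3u$. Writing $\theta=r(x)-\frac34t$, we get
\[
\rho(z)-\Lambda d(c,z)\ge\theta .
\]
The number $\theta$ has two properties. First,
\[
\theta=\tfrac34\rho(x,y)+\tfrac14r(x)\ge-\tfrac34b.
\]
Second, by~\eqref{eq:near} and because $(x,y)$ is active,
\[
\|f(c)-v\|<s+\rho(x,y)+t/4=s+\theta.
\]
The point $c$ is a vertex of $G_{3b/4}$. For $x^*$ and $y^*$ this is Step~1. For $c=z_{i-1}$ it follows from $\rho(c)\ge\theta$ and the two properties. Since $\rho(c,z)\ge\min\{\rho(c),\theta\}$, the same properties show that $(c,z)$ belongs to $G_{3b/4}$. These pairs connect $x^*$ to $y^*$.
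\end{proof}

We next check that the radii are stable.

\begin{lemma}[Stability of the radii]\label{lem:radii}
Let $(x,\tilde x)$ and $(y,\tilde y)$ be pairs of partners in an $\eta$-correspondence. Then $|\gamma(x,y)-\tilde\gamma(\tilde x,\tilde y)|\le5\eta$. If one of the fields is admissible, so is the other, and $|\rho(x,y)-\tilde\rho(\tilde x,\tilde y)|\le(2620\lambda+6)\eta$.
\end{lemma}

\begin{proof}
Replace each point of an $\varepsilon$-bridge by a partner. Then (B1) holds with $\varepsilon+2\eta$ and (B2) with $\varepsilon+3\eta$. Since $\ell$ changes by at most $4\eta$, (B3) holds with $\varepsilon+5\eta$. The bound for $\gamma$ follows by symmetry. Comparing the suprema term by term, $r$ changes by at most $(125\Lambda+6)\eta$. The terms $4\Lambda w$ and $\Lambda d$ add at most $6\Lambda\eta$, and $131\Lambda=2620\lambda$.
\end{proof}

Infinite fields require a limiting argument. It is a version of the display space construction~\cite{Funk,Woolf}, and we prove it in Appendix~\ref{app:main}.

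\begin{lemma}[Realization]\label{lem:real}
Let $F$ be a precosheaf with $F(v,s)=\varinjlim_{s'<s}F(v,s')$ for all $v$ and $s$. If $F^b$ is a Reeb cosheaf for every $b>0$, then so is $F$.
\end{lemma}

\begin{theorem}[Lipschitz extension of the Reeb space]\label{thm:main}
Let $\cX$ and $\cY$ be admissible fields.
\begin{enumerate}
\item[(i)] $\cR_\lambda(\cX)$ is a Reeb cosheaf. If $X$ has $n<\infty$ points, its Reeb space is $M(\cX)$. For $q=1$ this is a finite graph, computable with $O(n^4)$ arithmetic operations.
\item[(ii)] $d_I(\cR_\lambda(\cX),\cR_\lambda(\cY))\le C\lambda\,\dGH(\cX,\cY)$.
\item[(iii)] Every $\lambda$-regular field $\cX$ is admissible, and $\cR_\lambda(\cX)\cong R(X_0,f)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For $b\ge0$, let $M_b$ be built like $M(\cX)$ from the radii $\rho+b$. It is locally connected, being a quotient of a disjoint union of convex sets. The part of $M_b$ over $B(v,s)$ is glued from convex pieces. The nonempty pieces correspond to the vertices of $G_b(v,s+b)$, and the nonempty gluing sets to its edges. So the cosheaf of $M_b$ is $\pi_0G_b(v,s+b)$. For $b>0$ this equals $\cR_\lambda(\cX)^b$ by Lemma~\ref{lem:key}. Activity is a strict inequality, so $G(v,s)=\bigcup_{s'<s}G(v,s')$. Lemma~\ref{lem:real} now shows that $\cR_\lambda(\cX)$ is a Reeb cosheaf.

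If $X$ is finite, then $G_b=G_0$ for all small $b>0$. Hence $\cR_\lambda(\cX)$ is the cosheaf of $M_0=M(\cX)$. This space is compact Hausdorff with finite fibers, so it is its own Reeb space.

The least $\varepsilon$ for which a given sequence is a bridge from $x$ to $y$ is a maximum of costs attached to its points, its steps, and its two ends. Thus $\gamma(x,y)$ is the value of a bottleneck path problem, which takes $O(n^2)$ operations. All radii are found with $O(n^4)$ operations. For $q=1$, the $O(n^2)$ interval endpoints subdivide $\R$. The fiber over each endpoint and over each segment is found by a graph search in $O(n^2)$ operations. These fibers give the vertices and edges of $M(\cX)$.

\smallskip
(ii) Take an $\eta$-correspondence and put $\varepsilon=C\lambda\eta$. By Lemma~\ref{lem:radii}, if $(x,y)$ is active over $B(v,s)$, then $(\tilde x,\tilde y)$ is active over $B(v,s+\varepsilon)$ for any choice of partners. Taking $y=x$ shows that all partners of an active point lie in one component. Sending a point to a partner therefore defines natural maps $\cR_\lambda(\cX)\to\cR_\lambda(\cY)^\varepsilon$ and $\cR_\lambda(\cY)\to\cR_\lambda(\cX)^\varepsilon$. Their composites are the structure maps, since $x$ is a partner of $\tilde x$.

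\smallskip
(iii) Given $x,y$ and $\varepsilon>0$, choose $x',y'\in X_0$ within $w(x)+\varepsilon/2$ of $x$ and within $w(y)+\varepsilon/2$ of $y$. They lie in a connected subset of $X_0\cap\bar B(x',\lambda(\ell(x,y)+\varepsilon))$. This set contains a sequence from $x'$ to $y'$ with steps at most $\varepsilon$, and that sequence is an $\varepsilon$-bridge. So $\gamma=0$, $r=0$, and $\rho(x)=-4\Lambda w(x)$.

Put $U=X_0\cap f^{-1}(B(v,s))$; this is the set of active points of $X_0$. If $x\in U$ and $y\in X_0$ is close enough to $x$, then $(x,y)$ is active. Hence the inclusion of $U$ induces a natural map $\pi_0U\to\pi_0G(v,s)$.

For each $x$ choose $\bar x\in X_0$ with $d(x,\bar x)\le2w(x)$, taking $\bar x=x$ on $X_0$. Then $\rho(x,\bar x)=\rho(x)$, so the map is surjective. For an active pair $(x,y)$, the points $\bar x$ and $\bar y$ lie in a connected subset of $X_0\cap\bar B(x,4\lambda\ell(x,y))$. We have
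\[
-\rho(x,y)=\max\{4\Lambda w(x),\,4\Lambda w(y)+\Lambda d(x,y)\}\ge10\lambda\,\ell(x,y),
\]
so this connected set lies in $U$. Thus $x\mapsto\bar x$ induces a left inverse.
\end{proof}

By (ii) and (iii), any data within Gromov--Hausdorff distance $\eta$ of a $\lambda$-regular field yield its Reeb space with error at most $C\lambda\eta$. The construction is not told $\eta$.

\begin{example}
Let $\lambda=q=1$, and let $X=\{x,y\}$ with $d(x,y)=\delta$, $f=0$, and $w(x)=0$. If $w(y)=0$, then $M(\cX)$ consists of two intervals of radius $499\delta$, glued along an interval of radius $479\delta$. If $w(y)\ge\delta$, the field is regular with core $\{x\}$. The point $y$ is then discarded, and $M(\cX)$ is a single point. As $w(y)$ increases, the output moves between these graphs at bounded speed.
\end{example}

The smoothing also adapts to uneven sampling; see Appendix~\ref{app:main} for the proof.

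\begin{proposition}[The scale is local]\label{prop:local}
Let $X$ have $\lambda$-bounded turning, and let $\tau:X\to(0,\infty)$ be $1/(1500\lambda^2)$-Lipschitz. Suppose that $P\subseteq X$ meets every ball $\bar B(x,\tau(x))$. Then the local scale of the unweighted field on $P$ satisfies $r(x)\le1500\lambda\,\tau(x)$ for all $x\in P$.
\end{proposition}

\section{Reeb Spaces for Precosheaves}
\label{sec:pre}

Suppose that we cluster the data over each ball, more coarsely over larger balls. The result is a precosheaf. It is usually not a Reeb cosheaf, because its clusters over large balls are not determined by those over small balls. Classical cosheafification does not repair this stably. For example, replacing $F(v,s)$ by the empty set for $s\le\varepsilon$ moves $F$ by at most $\varepsilon$, and makes its cosheafification empty. Theorem~\ref{thm:main} provides a stable substitute.

\begin{theorem}[Lipschitz retraction]\label{thm:retract}
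To every precosheaf $F$ at finite interleaving distance from some Reeb cosheaf one can assign a Reeb cosheaf $\Phi(F)$, so that $\Phi(F)=F$ whenever $F$ is a Reeb cosheaf, and
\[
d_I(\Phi(F),\Phi(F'))\le4C\,d_I(F,F').
\]
The constant depends neither on $q$ nor on the norm.
\end{theorem}

The proof, in Appendix~\ref{app:pre}, turns the elements of $F$ into a field and applies $\cR_2$. As a consequence, bounded turning can be replaced by an arbitrary modulus of connectivity. Let $\omega:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing with $\omega(0)=0$, and put $\omega^*(h)=\sup_t(\omega(t+h)-\omega(t))$. Call $(Y,g)$ \emph{$\omega$-connected} if $Y$ is locally connected, $g$ is continuous, and any $y,y'$ are joined by a path on which $\|g-g(y)\|\le\omega(d(y,y'))$. For linear $\omega$ this is essentially the condition of~\cite{CMNOR}.

\begin{corollary}[Arbitrary modulus]\label{cor:modulus}
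To every bounded metric space $X$ with a bounded function $f:X\to\R^q$ one can assign a Reeb space $\cR_\omega(X,f)$ with the following properties. If $(X,f)$ and $(Y,g)$ have an $\eta$-correspondence, then
\[
d_I(\cR_\omega(X,f),\cR_\omega(Y,g))\le4C(\eta+\omega^*(4\eta)).
\]
If moreover $(Y,g)$ is $\omega$-connected, then $\cR_\omega(Y,g)\cong R(Y,g)$, and the bound holds with $\omega$ in place of $\omega^*$.
\end{corollary}

A compact, connected, locally connected metric space is uniformly locally path connected. So every continuous function on such a space is $\omega$-connected for some $\omega$.

As a special case, consider $1$-Lipschitz functions on compact connected Euclidean sets of diameter at most $D$ and reach at least $\kappa$. Points at distance $t<2\kappa$ in such a set are joined by a path of length at most $2\kappa\arcsin(t/2\kappa)\le2t$~\cite[Theorem~1]{BLW}. We may therefore take $\omega(t)=2t+(D/\kappa)\max\{0,t-\kappa\}$. Then $\cR_\omega$ is Lipschitz on all inputs, and its error is at most $36C\eta$ for $\eta\le\kappa/4$, with no factor $\lambda$.

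\section{Reeb Spaces for Metric Measure Spaces}
\label{sec:measure}

Let $f:\Omega\to\R^q$ be $1$-Lipschitz. The domain of interest is now an unknown subset of the ambient space $\Omega$. For observations consisting of a position in a space $Z$ and a function value, one takes $\Omega=Z\times\R^q$ with the maximum metric and lets $f$ be the projection. Errors in positions and in values are then treated alike. The omitted proofs of this section are in Appendix~\ref{app:measure}.

\begin{definition}[Reeb space of a measure]
Fix a nonempty set of \emph{landmarks} $L\subseteq\Omega$. The Reeb space of a measure $\nu$ on $\Omega$ is
\[
\cR_{\lambda,m}(\nu,f)=\cR_\lambda(L,\,d,\,f,\,2d_{\nu,m}).
\]
\end{definition}

The choice $L=\Omega$ is canonical, and a finite $L$ makes the output computable. The field is admissible by Lemma~\ref{lem:radii}. Indeed, for $o\in L$, inequality~\eqref{eq:dtm} puts it at finite distance from the regular field on $L$ with weight $2d(\cdot,o)$.

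\begin{theorem}[Stability with respect to the measure]\label{thm:wass}
For a fixed $L$, all measures $\mu,\nu$, and all $1$-Lipschitz functions $f,g$,
\[
d_I(\cR_{\lambda,m}(\mu,f),\cR_{\lambda,m}(\nu,g))\le C\lambda\max\big\{\|f-g\|_\infty,\ 2m^{-1/p}W_p(\mu,\nu)\big\}.
\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:main}(ii) and~\eqref{eq:dtm} to the identity correspondence on $L$.
\end{proof}

For instance, let $p=1$ and let $\Omega$ have diameter $D$. Replacing one of $n$ data points arbitrarily then changes the output by at most $2C\lambda D/(mn)$.

Theorem~\ref{thm:wass} has the same form as the stability theorem of~\cite{WMSW}. The gain is that this Reeb space also finds the unknown domain. Call $\nu$ an \emph{$(m,t)$-sample} of $X\subseteq\Omega$ if
\[
\nu(\bar B(x,t))\ge m\quad\text{for all }x\in X,
\qquad\text{and}\qquad
\nu\{z:d(z,X)>t\}\le m/2.
\]
The outlying mass may be placed anywhere.

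\begin{theorem}[Recovery with outliers]\label{thm:recover}
Let $X\subseteq\Omega$ be nonempty, closed, and of $\lambda$-bounded turning. Let $\nu$ be an $(m,t)$-sample of $X$, and suppose that $L$ meets $\bar B(x,t)$ for every $x\in X$. Then
\[
d_I(\cR_{\lambda,m}(\nu,f),R(X,f))\le4C\lambda t.
\]
\end{theorem}

A measure $\mu$ supported on $X$ is \emph{$(a,k)$-standard} if $\mu(\bar B(x,t))\ge at^k$ for all $x\in X$ and $0<t\le1$. In the \emph{$(\varepsilon,\tau)$-corruption model}, we draw $n\ge2$ independent points from $\mu$. An adversary who sees them moves each by at most $\tau$, and then replaces at most $\varepsilon n$ of them arbitrarily. Let $\nu$ be the resulting empirical measure.

\begin{corollary}[Rate of convergence]\label{cor:rate}
Let $X$ be compact with $\lambda$-bounded turning, and let $\mu$ be $(a,k)$-standard on $X$. Put $m=\max\{2\varepsilon,4\log n/n\}$ and assume $m\le a/4$. Let $L$ be either $\Omega$ or the corrupted sample. Then, with probability at least $1-1/n$,
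\[
d_I(\cR_{\lambda,m}(\nu,f),R(X,f))\le4C\lambda\big(3(4m/a)^{1/k}+\tau\big).
\]
\end{corollary}

The estimator does not use $a$, $k$, or $\tau$.

\section{Lower Bounds}
\label{sec:lower}

The orders of these bounds are forced already for Reeb graphs of plane curves. Take $\Omega=\R^2$ with the maximum norm, and let $f$ be the second coordinate. The proof is in Appendix~\ref{app:lower}.

\begin{proposition}\label{prop:lower}
Let $\lambda\ge1$, and let $X$ range over the compact subsets of $\Omega$ with $\lambda$-bounded turning.
\begin{enumerate}
\item[(i)] Any map that sends each $(X,f)$ to $R(X,f)$ has Gromov--Hausdorff Lipschitz constant at least $\lambda$.
\item[(ii)] Let $A\ge1$ and $m\le1/(32A\lambda)$. Suppose that a map $\Psi$ on measures satisfies $d_I(\Psi(\nu),R(X,f))\le A\lambda t$ whenever $\nu$ is an $(m,t)$-sample of $X$. Then its $W_p$-Lipschitz constant is at least $\lambda m^{-1/p}/(32A)$.
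\item[(iii)] Let $a\le1/4$ and $k\ge1$, and suppose that
\[
\delta=\max\Big\{\tau,\ \Big(\frac{\varepsilon+1/n}{8a}\Big)^{1/k}\Big\}\le\frac1{3\lambda}.
\]
For every estimator in the $(\varepsilon,\tau)$-corruption model, there are an $X$, an $(a,k)$-standard measure, and an adversary for which the error is at least $\lambda\delta/4$ with probability at least $3/8$.
\end{enumerate}
\end{proposition}

\section{Conclusion and Discussion}
\label{sec:conclusion}

We have shown that one Reeb graph or Reeb space can be assigned to data in a way that is Lipschitz stable, consistent, and robust to outliers. Stability does not require a multiscale output, because Reeb spaces are a Lipschitz retract of the precosheaves at finite distance from them.

The construction has several limitations. The constant $C$ is large and has not been optimized, so we make no claim about performance at practical sample sizes. A bound on $\lambda$ or $\omega$ must be supplied. When all distances are finite, the domains we recover are connected. Some such restriction is unavoidable, since compact Reeb spaces with different numbers of components are at infinite interleaving distance. Finally, Theorem~\ref{thm:wass} needs the same landmarks for both measures.

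It would be useful to determine the best constant in Theorem~\ref{thm:retract}, and to find a near-linear-time construction in doubling spaces that keeps the Lipschitz property exactly. Another question is whether a similar retraction exists for the higher homology of level sets.

\appendix
\section{Detailed Proofs}

An \emph{element} $a$ of a precosheaf $F$ is a ball $B(v_a,s_a)$ together with a member of $F(v_a,s_a)$. We write $a\le e$ if $\|v_a-v_e\|\le s_e-s_a$ and the structure map sends $a$ to $e$. We write $a\ll e$ if, in addition, the inequality is strict.

\subsection{Detailed Proofs for Section~\ref{sec:main}}
\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:real}]
Say that two elements \emph{overlap} if they have a common lower bound. Call $a$ a \emph{small part} of $e$ if $a\ll e$ and $s_a\le s_e/2$. We claim that every $e$ has a small part, and that any $c,c'\ll e$ are joined by a sequence $c,a_1,\dots,a_j,c'$ in which consecutive terms overlap and each $a_i$ is a small part of $e$.

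By the colimit hypothesis, there is $e'\ll e$ with center $v_e$. Given $c$ and $c'$, we can choose it with $c,c'\le e'$. Let $b>0$ be smaller than $s_e/4$, than $s_e-s_{e'}$, and than the radii of $e'$, $c$, and $c'$. Let $(M,h)$ be a locally connected space with cosheaf $F^b$. An element over $B(v,s)$ with $s>b$ is then a component of $h^{-1}(B(v,s-b))$. If two such components share a point $y$, they overlap: a lower bound is the component of $y$ over a sufficiently small ball around $h(y)$.

For $y\in e'$, let $a_y$ be the component of $y$ in $h^{-1}(B(h(y),b))$. As an element of $F$ it has radius $2b$, and $\|h(y)-v_e\|+2b<s_{e'}+b<s_e$. So $a_y$ is a small part of $e$. The open sets $a_y$ cover the nonempty connected set $e'$, which contains $c$ and $c'$. The claim follows.

Let $Y$ be the set of families $\xi=(\xi_s)_{s>0}$ of elements with a common center $g(\xi)$, where $\xi_s$ has radius $s$ and $\xi_s\le\xi_{s'}$ for $s\le s'$. Put
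\[
U_a=\{\xi\in Y:\xi_s\le a\text{ for some }s\}.
\]
These sets form a basis of a topology, in which the sets $U_{\xi_s}$ are a neighborhood basis at $\xi$. The set $g^{-1}(B(v,s))$ is the disjoint union of the $U_a$ with $a\in F(v,s)$, and $a\le e$ implies $U_a\subseteq U_e$. It remains to show that each $U_a$ is nonempty and connected. Then $Y$ is locally connected and $(Y,g)$ has cosheaf $F$.

Consider a sequence $a_1,a_2,\dots$ in which each term is a small part of the previous one. The centers converge to a point $v$ that lies in every open ball $B(v_{a_i},s_{a_i})$. Let $\xi_s$ be the image of $a_i$ in $F(v,s)$ for large $i$. Then $\xi$ belongs to every $U_{a_i}$, and every neighborhood of $\xi$ contains some $U_{a_i}$. Starting such a sequence at $a$ shows that $U_a$ is nonempty. In particular, overlapping elements have intersecting sets.

Suppose that $U_a$ is the disjoint union of nonempty open sets $V$ and $V'$. Call $e\le a$ \emph{mixed} if $U_e$ meets both. If $e$ is mixed, small basic neighborhoods give $c,c'\ll e$ with $U_c\subseteq V$ and $U_{c'}\subseteq V'$. The sequence from the claim then contains a mixed small part of $e$. Iterating from $a$, we obtain a point of $U_a$ all of whose neighborhoods meet both $V$ and $V'$. This is a contradiction.
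\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Put $\theta=1/(1500\lambda^2)$ and let $x,y,z\in P$ be at finite distances. Choose a connected subset of $\bar B(y,\lambda d(y,z))$ in $X$ containing $y$ and $z$. On this set, $\tau$ is at most
\[
\tau'=\tau(x)+\theta d(x,y)+\theta\lambda d(y,z).
\]
Take a sequence in it from $y$ to $z$ with steps at most $\tau'$, and move each interior term by at most $\tau'$ into $P$. The result is a $3\tau'$-bridge. Hence
\[
25\Lambda\,\gamma(y,z)\le1500\lambda\tau'\le1500\lambda\,\tau(x)+d(x,y)+d(y,z),
\]
and the bound follows from the definition of $r$.
\end{proof}

\subsection{Detailed Proofs for Section~\ref{sec:pre}}
\label{app:pre}

\begin{proof}[Proof of Theorem~\ref{thm:retract}]
The empty precosheaf is a Reeb cosheaf and is at infinite distance from all others, so we assume that $F$ has an element.

\smallskip\noindent\emph{The field of a precosheaf.}
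Let $\cX_F$ be the set of elements of $F$, with $f(a)=v_a$, $w(a)=s_a$, and
\[
d(a,a')=2\sigma(a,a')-s_a-s_{a'},\qquad \sigma(a,a')=\inf\{s_c:a,a'\le c\}.
\]
This is a variant of the Reeb metrics of~\cite{BGW,CMNOR}. It is symmetric, and it satisfies $d(a,a)=0$ and $d(a,a')\ge\|v_a-v_{a'}\|$.

For the triangle inequality, let $a,e\le c$ and $e,a'\le c'$. The ball with center $v_c+v_{c'}-v_e$ and radius $s_c+s_{c'}-s_e$ contains the balls of $c$ and $c'$. The images of $c$ and $c'$ over it agree, since both equal the image of $e$. Hence $\sigma(a,a')\le\sigma(a,e)+\sigma(e,a')-s_e$, which says that $d(a,a')\le d(a,e)+d(e,a')$.

\smallskip\noindent\emph{Stability of the field.}
Let $(\varphi,\psi)$ be an $\varepsilon$-interleaving of $F$ and $F'$. Take as partners all pairs $(a,\varphi a)$ and $(\psi e,e)$. Partners $(a,e)$ have equal centers, and their weights differ by $\varepsilon$. They satisfy $e\le\varphi a$ and $a\le\psi e$. By naturality, $\sigma$ changes by at most $\varepsilon$ on passing to partners, so $d$ changes by at most $4\varepsilon$. Thus
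\begin{equation}\label{eq:field}
\dGH(\cX_F,\cX_{F'})\le2\,d_I(F,F').
\end{equation}

\noindent\emph{The field of a Reeb cosheaf.}
Let $F$ be the cosheaf of a locally connected space $(Y,g)$. Enlarge $\cX_F$ to a field $\cY$ by adding each $y\in Y$, with center $g(y)$ and radius $0$. Declare $y\le c$ when $y$ lies in the component $c$. The formula for $d$ and the proof of the triangle inequality are unchanged. Each $y$ is within $\eta$ of an element of weight $\eta$, for every $\eta>0$. Hence $\dGH(\cX_F,\cY)=0$.

The core of $\cY$ is $Y$, and $d(a,y)\le s_a=w(a)$ for $y\in a$. A component $c$ is open in $Y$ and has $d$-diameter at most $2s_c$. So the identity $Y\to(Y,d)$ is continuous, and components remain connected in $(Y,d)$. If $0<d(y,y')<\infty$, then $y$ and $y'$ lie in a component $c$ with $s_c\le d(y,y')$, and $c\subseteq\bar B(y,2d(y,y'))$. If $d(y,y')=0$, the set $\{y,y'\}$ is connected in $(Y,d)$. Therefore $\cY$ is $2$-regular.

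The components of $g^{-1}(B(v,s))$ are also open in $(Y,d)$. Indeed, if $d(y,y')<s-\|g(y)-v\|$, then $y$ and $y'$ share a component over a ball contained in $B(v,s)$. So the core of $\cY$ has cosheaf $F$. By Lemma~\ref{lem:radii} and Theorem~\ref{thm:main}, $\cX_F$ is admissible for $\lambda=2$, and $d_I(\cR_2(\cX_F),F)=0$.

\smallskip\noindent\emph{The retraction.}
If $F$ is at finite distance from a Reeb cosheaf, then $\cX_F$ is admissible by~\eqref{eq:field} and Lemma~\ref{lem:radii}. Put $\Phi(F)=F$ if $F$ is a Reeb cosheaf, and $\Phi(F)=\cR_2(\cX_F)$ otherwise. In both cases $\Phi(F)$ is a Reeb cosheaf at distance zero from $\cR_2(\cX_F)$. Theorem~\ref{thm:main}(ii) with $\lambda=2$ and~\eqref{eq:field} give the constant $4C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:modulus}]
Consider the graph on $f^{-1}(B(v,s))$ that joins $x$ to $x'$ when
\[
\|f(x)-v\|+\omega(2d(x,x'))<s.
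\]
Every vertex is joined to itself. Let $F_X(v,s)$ be the set of components. Passing to partners sends edges over $B(v,s)$ to edges over $B(v,s+\eta+\omega^*(4\eta))$. As in Theorem~\ref{thm:main}(ii), this gives $d_I(F_X,F_Y)\le\eta+\omega^*(4\eta)$.

Now let $(Y,g)$ be $\omega$-connected, and put $\varepsilon=\eta+\omega(4\eta)$. Suppose that $x$ is joined to $x'$ over $B(v,s)$, and let $y,y'$ be partners of these points. Since
\[
\omega(d(y,y'))\le\omega(d(x,x')+2\eta)\le\omega(2d(x,x'))+\omega(4\eta),
\]
there is a path from $y$ to $y'$ over $B(v,s+\varepsilon)$. Conversely, suppose that $g(y)\in B(v,s)$ and that $y'$ is close enough to $y$. By continuity of $g$ and $\omega$, any partners of $y$ and $y'$ are joined over $B(v,s+\varepsilon)$. So passing to partners defines natural maps in both directions, and they form an $\varepsilon$-interleaving of $F_X$ and $R(Y,g)$.

The identity correspondence gives $F_Y\cong R(Y,g)$. Taking $Y$ to be a point shows that every $F_X$ is at finite distance from a Reeb cosheaf. Set $\cR_\omega(X,f)=\Phi(F_X)$ and apply Theorem~\ref{thm:retract}.
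\end{proof}

\subsection{Detailed Proofs for Section~\ref{sec:measure}}
\label{app:measure}

\begin{proof}[Proof of Theorem~\ref{thm:recover}]
Write $w=2d_{\nu,m}$. The first sampling condition gives $d_{\nu,m}\le t$ on $X$. Hence $w(z)\le4t$ whenever $d(z,X)\le t$. By the second condition, any ball of mass greater than $m/2$ contains a point within $t$ of $X$. So $\delta_{\nu,s}(z)\ge d(z,X)-t$ for $s\ge m/2$, and therefore $w(z)\ge d(z,X)-t$ for all $z$.

On $L\cup X$ define $w'=0$ on $X$, and $w'=\max\{w,d(\cdot,X)\}$ elsewhere. Since $X$ is closed, this gives a $\lambda$-regular field with core $X$. Pair each $z\in L$ with itself and with every $x\in X$ such that $d(z,x)\le t$. By the estimates above, this is a $4t$-correspondence. Now apply Theorem~\ref{thm:main}(ii) and (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
Put $t_0=(4m/a)^{1/k}\le1$. Choose a maximal subset of $X$ whose pairwise distances exceed $2t_0$. The closed $t_0$-balls around its points are disjoint and have mass at least $4m$, so there are at most $1/(4m)\le n$ of them. By the Chernoff bound, a given ball contains fewer than $2mn$ of the original points with probability at most $e^{-mn/2}\le n^{-2}$.

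With probability at least $1-1/n$, this happens for none of the balls. After corruption, every $x\in X$ then has at least $2mn-\varepsilon n\ge mn$ points within distance $t=3t_0+\tau$. At most $\varepsilon n\le mn/2$ points lie farther than $t$ from $X$. So $\nu$ is an $(m,t)$-sample, and Theorem~\ref{thm:recover} applies to both choices of $L$.
\end{proof}

\subsection{Detailed Proofs for Section~\ref{sec:lower}}
\label{app:lower}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
For $\delta>0$, let $O$ be the boundary of the rectangle $[0,\delta]\times[0,\lambda\delta]$. Let $U$ be $O$ without the interior of its top side, and let $o$ be the top left corner. Both sets have $\lambda$-bounded turning. Indeed, points on the same or adjacent sides are joined by a path that is monotone in both coordinates. Points on opposite sides are at distance at least $\delta$, while the diameter is $\lambda\delta$.

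Over $B(\lambda\delta,s)$, the set $O$ has one component for every $s$. The set $U$ has two components, which remain distinct as long as $s\le\lambda\delta$. An interleaving with parameter below $\lambda\delta/2$ would factor an injection of a two-element set through a singleton. Hence
\begin{equation}\label{eq:UO}
d_I(R(U,f),R(O,f))\ge\lambda\delta/2.
\end{equation}

(i) Pairing points at distance at most $\delta/2$ gives a $(\delta/2)$-correspondence between $U$ and $O$. Compare with~\eqref{eq:UO}.

\smallskip
(ii) Take $\delta=1$ and $t=1/(8A)$. Define $\nu_U$ and $\nu_O$ by putting density $m/t$ per unit length on $U$ and on $O$, with the remaining mass at $o$. This is possible because $O$ has length at most $4\lambda$ and $32A\lambda m\le1$. These measures are $(m,t)$-samples of $U$ and $O$. By~\eqref{eq:UO},
\[
d_I(\Psi(\nu_U),\Psi(\nu_O))\ge\lambda/2-2A\lambda t=\lambda/4.
\]
Moving the mass of the top side to $o$ shows that $W_p(\nu_U,\nu_O)\le(8Am)^{1/p}\le8Am^{1/p}$.

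\smallskip
(iii) Let $\mu_U$ have mass $1/2$ spread uniformly along $U$ and mass $1/2$ at $o$. Obtain $\mu_O$ by taking mass $a\delta^k$ from $o$ and spreading it uniformly along the top side.

Both measures are $(a,k)$-standard. Since $U$ has length at most $1$, a ball of radius $t\le1$ centered on $U$ has mass at least $t/2$. A ball centered on the top side has $\mu_O$-mass at least $a\delta^{k-1}t\ge at^k$ if $t\le\delta$. If $t\ge\delta$, it contains $o$ and has mass at least $1/4$.

Moving every point on the top side to $o$ turns a sample from $\mu_O$ into a sample from $\mu_U$. If $\delta=\tau$, the adversary can always do this. Otherwise, the number of points to be moved has mean $(\varepsilon n+1)/8$. By Markov's inequality, it is at least $\lfloor\varepsilon n\rfloor+1$ with probability at most $1/4$. So in both cases the two experiments can be coupled to give identical data with probability at least $3/4$. On that event, \eqref{eq:UO} forces an error of at least $\lambda\delta/4$ in one of the experiments. One of the two error probabilities is therefore at least $3/8$.
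\end{proof}

\end{document}
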